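\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\mathchardef\mhyphen="2D
\newcommand{\enCat}[1]{{#1}\mhyphen\mathbf{Cat}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}[1]{\mathsf{#1}}
\newcommand{\ob}{\mathrm{ob}}
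\newcommand{\vc}{\mathrm{vert}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\nrightarrow}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator*{\colim}{colim}

\title{A Giraud theorem for 2-categories of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the 2-categories of enriched categories by exactness axioms. A 2-category is 2-equivalent to $\enCat{\A}$, for a locally cocomplete equipment $\A$, if and only if it has enough points and codiscrete cofibrations, its full subobjects exist and are stable under pushout, and its lax and oplax colimits exist and are effective. The axioms refer to nothing but the 2-category: the base, its composition, and its colimits are all constructed. As special cases we characterize the 2-categories of categories enriched over a locally cocomplete bicategory, and over a locally presentable closed monoidal category. We also describe the 2-categories which arise from arbitrary virtual double categories.
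\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Categories can be enriched over a monoidal category, over a bicategory \cite{BCSW}, or over a virtual double category \cite{Leinster}. In each case the small categories enriched over the base $\A$ form a 2-category $\enCat{\A}$, and this defines a 2-functor
\[
\mathrm{Enr}\colon \mathbf{VDBL}\to 2\mhyphen\mathbf{CAT}.
\]
Fujii and Lack \cite{FL25} proved that $\mathrm{Enr}$ is familial, having shown earlier \cite{FL24} that the 2-categories arising from bicategories are closed under slicing. Such results imply that various constructions do not lead out of the image of $\mathrm{Enr}$. Behind them lies the question of what this image is: \emph{which $2$-categories are $2$-categories of enriched categories?} We know of no earlier answer, even for monoidal bases.

The main goal of this paper is to answer this question, in the style of Giraud's characterization of toposes, when the base is a \emph{locally cocomplete equipment}. This means a pseudo double category with restrictions, whose hom-categories have small colimits preserved by composition. All cocomplete closed monoidal categories and all locally cocomplete bicategories are examples.

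To describe the axioms, consider $\enCat{\V}$ for a cocomplete closed monoidal category $\V$. Three of its ingredients can be seen from the 2-category alone. First, a morphism from the unit $\V$-category into a lax or oplax colimit factors uniquely through exactly one coprojection; we call objects with this property \emph{points}. Second, each $M\in\V$ gives a $\V$-category with two objects and hom $M$ from the first to the second. These $\V$-categories are codiscrete cofibrations between points, and we call them \emph{collages}. Third, the \emph{hom} from $x$ to $y$ in a $\V$-category is the universal collage mapping to the cospan $(x,y)$.

These notions make sense in any 2-category $\K$. Once we have homs we can speak of full subobjects, and we can call a lax colimit \emph{effective} if its homs are given by the usual formula for the Grothendieck construction. The axioms, stated precisely in Definition~\ref{def:axioms}, are the following.
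\begin{itemize}
\item[(G1)] $\K$ has lax and oplax colimits, and each object has a small set of points.
\item[(G2)] Homs exist, and points and homs together detect isomorphisms.
\item[(G3)] Full subobjects exist and are stable under pushout.
\item[(G4)] Lax and oplax colimits are effective.
\end{itemize}
In comparison with Giraud's theorem, (G1) and (G2) replace the generating set, (G3) replaces universality of colimits, and (G4) replaces disjointness of coproducts and effectivity of equivalence relations.

Our main result, Theorem~\ref{thm:main}, is that \emph{$\K$ satisfies these axioms if and only if it is $2$-equivalent to $\enCat{\A}$ for some locally cocomplete equipment $\A$.} The category of points tells us which kind of base is needed. One can take $\A$ to be a bicategory exactly when this category is equivalent to a discrete one, and a monoidal category exactly when it is equivalent to the terminal one (Corollary~\ref{cor:bicat}). For locally presentable monoidal bases the axioms become shorter (Corollary~\ref{cor:lp}). The 2-categories in the image of $\mathrm{Enr}$ itself are those obtained from a model of the axioms by restricting the homs to a prescribed class (Theorem~\ref{thm:virtual}). This last description, unlike the others, refers to an ambient 2-category.

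The closest earlier results characterize structures which already contain the profunctors. Street \cite{Street-Cauchy} and Carboni, Kasangian, and Walters \cite{CKW} characterized bicategories of enriched profunctors, and Garner and Shulman \cite{GS} exhibited the equipments of enriched profunctors as free cocompletions. Kawase \cite{Kawase} characterized virtual double categories of enriched profunctors. In these results the composition of profunctors, or its virtual substitute, is part of the data, and one assumes that every category enriched in the given structure can be glued into an object. Here neither is assumed, and proving that they follow from the axioms is the main work. For internal categories, a characterization in terms of the 2-category alone is due to Bourke \cite{Bourke}; see also \cite{HM}. In another direction, Weber \cite{Weber} characterized those monads on a given category of enriched graphs which come from distributive multitensors.

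Our construction of the base follows known lines. Street \cite{Street-fibrations} identified enriched profunctors with codiscrete cofibrations, and the method of composing these by a pushout followed by a coreflection is studied in \cite{CJSV}; see \cite{LR} for a survey. The new step is to realize every $\A$-category by an object of $\K$. We first treat \emph{triangular} $\A$-categories, whose objects are well-ordered and whose non-trivial homs all point forwards, by a kind of Gaussian elimination based on (G3). We then unroll an arbitrary $\A$-category $\e C$ into a triangular one with objects $\mathbb{N}\times\ob(\e C)$, and recover $\e C$ from the shift endofunctor by an oplax colimit, which (G4) allows us to compute.

\subsection*{Convention on size}
As in \cite{FL25}, \emph{small} and \emph{large} refer to two Grothendieck universes, the first belonging to the second. Bases of enrichment and the 2-category $\K$ are large, while enriched categories and the shapes of colimits are small. Colimits in 2-categories are strict and have the two-dimensional universal property.

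\subsection*{Outline of the paper}
Section~\ref{sec:equip} fixes notation for enrichment, and Section~\ref{sec:axioms} states the axioms and the main theorem. In Section~\ref{sec:necessity} we verify the axioms in $\enCat{\A}$. In Section~\ref{sec:base} we construct a base from any 2-category satisfying them, and in Section~\ref{sec:realization} we prove that the resulting comparison 2-functor is a 2-equivalence. Section~\ref{sec:cases} treats monoidal categories, bicategories, and virtual double categories, and shows that none of (G2), (G3), and (G4) can be omitted.

\section{Equipments and enrichment over them}\label{sec:equip}

\subsection{Locally cocomplete equipments}
Let $\A$ be a pseudo double category, with vertical category $\A_\vc$. We write $M\odot N\colon a\pto c$ for the composite of horizontal morphisms $M\colon a\pto b$ and $N\colon b\pto c$, and $U_a$ for the horizontal unit. A cell is \emph{globular} if its vertical sides are identities. The horizontal morphisms $a\pto b$ and the globular cells form a category $\A(a,b)$.

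\begin{definition}
We call $\A$ a \emph{locally cocomplete equipment} if the following conditions hold.
\begin{itemize}
\item The functor sending a cell to its two vertical sides is a fibration over $\A_\vc\times\A_\vc$. The domain of a cartesian cell into $N$ over $(u,v)$ is the \emph{restriction} of $N$ along $(u,v)$.
\item Each $\A(a,b)$ has small colimits, and $\odot$ preserves them in each variable.
\end{itemize}
\end{definition}

Restriction is given by composing with a companion on one side and a conjoint on the other \cite[Section~4]{Shulman}, so it also preserves these colimits. We write $0$ for an initial object of $\A(a,b)$.

A bicategory is a pseudo double category with discrete vertical category, and for these the first condition is vacuous. A monoidal category is a bicategory with one object.

\subsection{Enrichment over an equipment}
Let $\A$ be a locally cocomplete equipment. An \emph{$\A$-category} $\e C$ has a small set $\ob(\e C)$ of objects $c$, each with an \emph{extent} $|c|\in\A$, horizontal morphisms $\e C(c,c')\colon |c|\pto|c'|$, and associative and unital globular cells
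\[
U_{|c|}\to\e C(c,c),\qquad \e C(c,c')\odot\e C(c',c'')\to\e C(c,c'').
\]
A \emph{generalized object} of extent $a$ is a pair $x=(c,u)$ with $u\colon a\to|c|$ vertical. For generalized objects $x=(c,u)$ and $y=(c',v)$, let $\e C(x,y)$ be the restriction of $\e C(c,c')$ along $(u,v)$. Identities and composition extend to generalized objects by the universal property of restrictions. The same universal property puts the definitions of \cite[Section~2.2]{FL25} into the following form.
\begin{itemize}
\item An \emph{$\A$-functor} $f\colon\e C\to\e D$ gives a generalized object $fc$ of extent $|c|$ for each object $c$, and globular cells $\e C(c,c')\to\e D(fc,fc')$ preserving identities and composition.
\item An \emph{$\A$-natural transformation} $\alpha\colon f\Rightarrow g$ gives globular cells $\alpha_c\colon U_{|c|}\to\e D(fc,gc)$ such that $fm\cdot\alpha_{c'}=\alpha_c\cdot gm$ for $m$ in $\e C(c,c')$.
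\end{itemize}
Here and below, we write equations between globular cells as if homs had elements, with $m\cdot n$ for composition in diagrammatic order. Functors and natural transformations extend to generalized objects. An $\A$-functor is invertible if and only if it is bijective on generalized objects and invertible on homs.

\begin{example}\label{ex:basic}
For $a\in\A$, let $[a]$ have one object, with extent $a$ and hom $U_a$. The category $\enCat{\A}([a],\e C)$ has as objects the generalized objects of extent $a$, and as morphisms $x\Rightarrow y$ the globular cells $U_a\to\e C(x,y)$. In particular, $a\mapsto[a]$ is a fully faithful functor from $\A_\vc$ to the underlying category of $\enCat{\A}$.

For $M\colon a\pto b$, let $[M]$ have objects $l$ and $r$ of extents $a$ and $b$, with
\[
[M](l,l)=U_a,\qquad [M](l,r)=M,\qquad [M](r,l)=0,\qquad [M](r,r)=U_b.
\]
An $\A$-functor $[M]\to\e C$ is a triple $(x,y,m)$, with $m\colon M\to\e C(x,y)$ globular. A natural transformation $(x,y,m)\Rightarrow(x',y',m')$ is a pair $(\xi\colon x\Rightarrow x',\ \zeta\colon y\Rightarrow y')$ with $m\cdot\zeta=\xi\cdot m'$.
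\end{example}

\section{Points, collages, and the axioms}\label{sec:axioms}
In this section $\K$ is a 2-category, with underlying category $\K_0$.

\subsection{Lax colimits and points}
Let $F\colon\J\to\K$ be a 2-functor from a small 2-category. A \emph{lax cocone} under $F$ consists of morphisms $k_i\colon F_i\to L$ and 2-cells $k_u\colon k_i\Rightarrow k_jF_u$, for $u\colon i\to j$, such that
\[
k_{1}=1,\qquad k_{vu}=(k_vF_u)\circ k_u,\qquad k_{u'}=(k_jF_\theta)\circ k_u\quad\text{for }\theta\colon u\Rightarrow u'.
\]
A \emph{lax colimit} is a universal lax cocone. An \emph{oplax colimit} is a lax colimit in $\K^\co$, the 2-category obtained by reversing the 2-cells. The word \emph{dual} always refers to $\K^\co$. From now on we suppose that $\K$ has lax and oplax colimits.

\begin{example}\label{ex:cone}
Let $x\colon\D\to\K(p,C)$ be a functor from a small category. It determines a 2-functor on the 2-category with two objects $0,1$ whose only non-trivial hom-category is $\D$, from $0$ to $1$. The lax colimit $C^\triangleleft$ is universally equipped with morphisms $j\colon C\to C^\triangleleft$ and $e\colon p\to C^\triangleleft$ and a cone $\xi_d\colon e\Rightarrow jx_d$. Dually, the oplax colimit $C^\triangleright$ adjoins a cocone.
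\end{example}

\begin{definition}
An object $p$ is a \emph{point} if the function $\sum_i\K_0(p,F_i)\to\K_0(p,L)$ is bijective for every lax or oplax colimit $(k_i\colon F_i\to L)$.
\end{definition}

Fix a full subcategory $\PP$ of $\K_0$ consisting of points. We write $\pt C$ for the presheaf $\K_0(-,C)$ on $\PP$. When $\pt C$ is a small coproduct of representables, we choose such a decomposition. This amounts to a small set $\ob(C)$ of morphisms $c\colon|c|\to C$ from objects of $\PP$, such that every element of $\pt C$ has the form $cu$ for unique $c$ and $u$.

\subsection{Collages and homs}
Recall that a functor $(l,r)\colon\mathcal E\to\mathcal X\times\mathcal Y$ is a \emph{two-sided discrete fibration} if the following conditions hold.
\begin{itemize}
\item For each $m\in\mathcal E$ and $\xi\colon x\to lm$, there is a unique morphism $\xi^*m\to m$ over $(\xi,1)$.
\item For each $m\in\mathcal E$ and $\zeta\colon rm\to y$, there is a unique morphism $m\to\zeta_*m$ over $(1,\zeta)$.
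\item Each morphism $m\to m'$ over $(\xi,\zeta)$ is a composite $m\to\zeta_*m=\xi^*m'\to m'$ of such lifts.
\end{itemize}
Thus the morphisms $m\to m'$ correspond to the pairs $(\xi,\zeta)$ with $\zeta_*m=\xi^*m'$, and the two kinds of lift commute with each other.

By a \emph{cospan} $C$ from $p$ to $q$ we always mean a pair of \emph{legs} $l\colon p\to C$ and $r\colon q\to C$ with $p,q\in\PP$. A \emph{morphism of cospans} consists of morphisms $u\colon p\to p'$, $f\colon C\to C'$, and $v\colon q\to q'$ with $fl=l'u$ and $fr=r'v$. It is \emph{globular} if $u$ and $v$ are identities. For cospans $C$ from $p$ to $q$ and $D$ from $q$ to $s$, we write $C\vee D$ for their pushout under $q$, if it exists; this is a cospan from $p$ to $s$.

\begin{definition}
A cospan $M$ from $p$ to $q$ is a \emph{collage} if
\begin{itemize}
\item the legs induce an isomorphism $\pt p+\pt q\to\pt M$, and
\item $\K(M,C)\to\K(p,C)\times\K(q,C)$ is a two-sided discrete fibration for every $C\in\K$.
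\end{itemize}
A \emph{hom} for a cospan $C$ is a collage $HC$ with a globular morphism $\eps\colon HC\to C$ through which every morphism of cospans from a collage to $C$ factors uniquely. For $x\colon p\to C$ and $y\colon q\to C$, we write $C(x,y)$ for the hom of the cospan with legs $x$ and $y$.
\end{definition}

The second condition says that $M$ is a strict codiscrete cofibration. By their uniqueness, the lifts $\xi^*m$ and $\zeta_*m$ of $m\colon M\to C$ are preserved by postcomposition with any morphism, and by precomposition with globular morphisms of collages.

\begin{example}\label{ex:cylinder}
Let $U_p$ be the lax colimit of the arrow $1_p$, so that $\K(U_p,C)$ is the arrow category of $\K(p,C)$. It is a collage from $p$ to $p$; we often omit the subscript. For any cospan $C$, the lax colimit of its left leg is $U\vee C$. This is the case $\D=1$ of Example~\ref{ex:cone}, so it has legs $e$ and $jr$ and a universal 2-cell $\xi\colon e\Rightarrow jl$. Let $\pi\colon U\vee C\to C$ be the globular morphism with $\pi j=1$ and $\pi\xi=1$. If $M$ is a collage, then
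\[
\sigma=\xi^*j\colon M\to U\vee M
\]
is globular, and $\pi\sigma=(\pi\xi)^*(\pi j)=1$. Dual statements hold for $C\vee U$.
\end{example}

Suppose now that every cospan has a hom. Then $H$ is a coreflection of cospans onto collages. A morphism $f\colon B\to C$ induces globular morphisms $B(x,y)\to C(fx,fy)$. A 2-cell $\xi\colon x'\Rightarrow x$ induces $C(\xi,y)\colon C(x,y)\to C(x',y)$, namely the factorization of $\xi^*\eps$, and dually in the second variable. These operations are functorial. Comparing universal properties gives natural isomorphisms
\begin{equation}\label{eq:restriction}
C(xu,yv)\cong C(x,y)(lu,rv).
\end{equation}

\begin{definition}
A morphism $f\colon B\to C$ is an \emph{embedding} if $\pt f$ is a coproduct injection and each $B(x,y)\to C(fx,fy)$ is invertible.
\end{definition}

By \eqref{eq:restriction}, it suffices to check the last condition for $x,y\in\ob(B)$. Embeddings are closed under composition.

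\begin{definition}
Let $L$ be a lax colimit of $F\colon\J\to\K$. Given $x\colon p\to F_i$ and $y\colon q\to F_j$ with $p,q\in\PP$, the morphism $k_j$ and the 2-cells $k_ux$ induce
\[
\kappa_u\colon F_j(F_ux,y)\longrightarrow L(k_jF_ux,k_jy)\longrightarrow L(k_ix,k_jy).
\]
The lax colimit is \emph{effective} if, for all such $x$ and $y$, this cocone exhibits
\begin{equation}\label{eq:effective}
L(k_ix,k_jy)\cong\colim_{u\in\J(i,j)^\op}F_j(F_ux,y)
\end{equation}
in the category of collages from $p$ to $q$ and globular morphisms. Dually, an oplax colimit is effective if the canonical cocones exhibit
\begin{equation}\label{eq:opeffective}
L(k_jy,k_ix)\cong\colim_{u\in\J(i,j)}F_j(y,F_ux).
\end{equation}
\end{definition}

\subsection{The axioms}

\begin{definition}\label{def:axioms}
The \emph{Giraud axioms} for a 2-category $\K$ and a full subcategory $\PP$ of $\K_0$ are the following.
\begin{itemize}
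\item[(G1)] $\K$ has lax and oplax colimits, the objects of $\PP$ are points, and each $\pt C$ is a small coproduct of representables.
\item[(G2)] Every cospan has a hom, and every embedding $f$ with $\pt f$ invertible is invertible.
\item[(G3)] Every summand of $\pt C$ is the image of an embedding into $C$. The pushout of an embedding along any morphism exists, is preserved by $\pt$, and is an embedding.
\item[(G4)] All lax and oplax colimits are effective.
\end{itemize}
\end{definition}

The collages from $p$ to $q$ in $\K^\co$ are the collages from $q$ to $p$ in $\K$, so the axioms are self-dual. They are unaffected by adding isomorphic copies of objects to $\PP$.

\begin{theorem}\label{thm:main}
For a $2$-category $\K$, the following are equivalent.
\begin{enumerate}
\item $\K$ is $2$-equivalent to $\enCat{\A}$ for some locally cocomplete equipment $\A$.
\item The Giraud axioms hold when $\PP$ consists of all the points of $\K$.
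\item The Giraud axioms hold for some $\PP$.
\end{enumerate}
In case \emph{(1)} the category of all points is equivalent to $\A_\vc$, and in case \emph{(3)} one can choose $\A$ with $\A_\vc=\PP$.
\end{theorem}

We prove (1)$\Rightarrow$(2) in Section~\ref{sec:necessity}, and (3)$\Rightarrow$(1) in Sections~\ref{sec:base} and~\ref{sec:realization}.

\section{Exactness properties of \texorpdfstring{$\enCat{\A}$}{A-Cat}}\label{sec:necessity}
In this section $\A$ is a locally cocomplete equipment. The first two propositions extend constructions known for monoidal bases: see \cite{Tamaki} for the Grothendieck construction over a category, and \cite{Stanculescu}, following \cite{FritschLatch}, for the pushouts.

\subsection{Lax colimits and pushouts}

\begin{proposition}\label{prop:groth}
Every $F\colon\J\to\enCat{\A}$ has a lax colimit and an oplax colimit. Each has $\sum_i\ob(F_i)$ as its set of objects, with the given extents, and their homs between generalized objects are given by \eqref{eq:effective} and \eqref{eq:opeffective} respectively.
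\end{proposition}

\begin{proof}
Define the homs of $\e L$ by \eqref{eq:effective}, and write $[u,m]$ for the image of $m\in F_j(F_ux,y)$. Since restriction preserves colimits, the formula then holds for generalized objects too. The identities are $[1,1]$, and composition is
\[
[u,m]\cdot[v,n]=[vu,\,F_vm\cdot n].
\]
This respects the 2-cells $u\Rightarrow u'$ because $F_v$ is a functor, and the 2-cells $\theta\colon v\Rightarrow v'$ because $F_\theta$ is natural. As $\odot$ preserves colimits, it is well defined. The unit laws are clear, and both ways of composing $[u,m]$, $[v,n]$, and $[w,o]$ give $[wvu,\,F_{wv}m\cdot F_wn\cdot o]$.

There is a lax cocone with $k_im=[1,m]$ and with $k_u$ having components $[u,1]$. We have $[u,m]=[u,1]\cdot[1,m]$. So given a lax cocone $k'$ with vertex $\e D$, the only possible factorization sends $[u,m]$ to $(k'_u)_x\cdot k'_jm$. This is well defined by the third axiom for $k'$, and is a functor by the first two axioms and the naturality of the $k'_v$. A family of components is natural with respect to all $[u,m]$ if and only if it is so with respect to all $[1,m]$ and $[u,1]$, that is, if and only if it is a modification. This is the two-dimensional universal property.

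The oplax case follows on reversing the horizontal morphisms of $\A$ and taking opposite categories.
\end{proof}

\begin{proposition}\label{prop:pushout}
Let $\e B$ be a full subcategory of $\e C$, let $Z=\ob(\e C)\setminus\ob(\e B)$, and let $f\colon\e B\to\e D$ be an $\A$-functor. Then the pushout $\e E$ of the inclusion along $f$ exists, has objects $\ob(\e D)+Z$, and contains $\e D$ as a full subcategory.
\end{proposition}

\begin{proof}
Write $X\otimes_{\e B}Y$ for the coequalizer of the two action maps
\[
\textstyle\sum_{b,b'}X(b)\odot\e B(b,b')\odot Y(b')\rightrightarrows\sum_bX(b)\odot Y(b).
\]
For $d,d'\in\e D$ and $z,z'\in Z$, put
\[
\e E(d,d')=\e D(d,d'),\quad \e E(z,d)=\e C(z,-)\otimes_{\e B}\e D(f-,d),\quad \e E(d,z)=\e D(d,f-)\otimes_{\e B}\e C(-,z),
\]
and let $\e E(z,z')$ be the pushout of
\[
\e C(z,z')\longleftarrow\e C(z,-)\otimes_{\e B}\e C(-,z')\longrightarrow\e C(z,-)\otimes_{\e B}\e D(f-,f-)\otimes_{\e B}\e C(-,z').
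\]
Let $\beta$, $\gamma$, and $\delta$ range over homs of $\e B$, $\e C$, and $\e D$. The homs of $\e E$ are then generated by words of the forms $\delta$, $\gamma\delta$, $\delta\gamma$, $\gamma\delta\gamma'$, and $\gamma$, subject to
\[
(\gamma\cdot\beta)\delta=\gamma(f\beta\cdot\delta),\qquad \delta(\beta\cdot\gamma)=(\delta\cdot f\beta)\gamma,\qquad \gamma1\gamma'=\gamma\cdot\gamma'.
\]
To compose two words, concatenate them and compose the two letters which meet. If this produces a subword $\delta\beta\delta'$, replace it by $\delta\cdot f\beta\cdot\delta'$.

This respects the first two relations because $f$ is a functor. If we compose the third relation on the left with a word $\gamma_0$, we get another instance of it. If we compose it with a word ending in $\delta\gamma_0$, we get $(\delta\cdot f(\gamma_0\cdot\gamma))\gamma'=\delta(\gamma_0\cdot\gamma\cdot\gamma')$, an instance of the second. Composition on the right is symmetric. For associativity, consider three words. If the middle one contains a letter $\delta$, the two compositions take place on opposite sides of it, and commute by associativity in $\e D$. Otherwise it is a single letter $\gamma$, and we use associativity in $\e C$. The identities are those of $\e D$ and $\e C$.

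Define $\e C\to\e E$ by $f$ on $\e B$, by $z\mapsto z$, and on the remaining homs by sending $\gamma$ to $\gamma1$, $1\gamma$, or $\gamma$. The three relations make this a functor. Each word is the composite of the images of its letters, and the relations and the composition rule hold in the vertex of any cocone. This gives the one-dimensional universal property. The two-dimensional one follows since naturality can be checked on letters.
\end{proof}

\subsection{Triangular categories}

\begin{definition}
An $\A$-category $\e T$ with a well-ordering of its objects is \emph{triangular} if each identity $U_{|x|}\to\e T(x,x)$ is invertible, and $\e T(y,x)$ is initial whenever $x<y$. An $\A$-category $\e C$ is a \emph{full retract} of $\e L$ if some functor $\e L\to\e C$ restricts to an isomorphism on a full subcategory of $\e L$.
\end{definition}

\begin{proposition}\label{prop:shift}
Every $\A$-category $\e C$ is a full retract of the oplax colimit of a diagram whose only vertex is a triangular $\A$-category.
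\end{proposition}

\begin{proof}
Let $\e T$ have as objects the pairs $(n,c)\in\mathbb N\times\ob(\e C)$, with extents $|c|$, and put
\[
\e T\bigl((m,c),(n,c')\bigr)=
\begin{cases}
\e C(c,c')&\text{if }m<n,\\
U_{|c|}&\text{if }(m,c)=(n,c'),\\
0&\text{otherwise.}
\end{cases}
\]
Composition is given by that of $\e C$ and by the unit constraints. If we well-order $\ob(\e C)$, then $\e T$ is triangular for the lexicographic order.

Let $s\colon\e T\to\e T$ be the shift $(n,c)\mapsto(n+1,c)$. The identities $U_{|c|}\to\e C(c,c)=\e T((n,c),(n+1,c))$ form a natural transformation $\tau\colon1\Rightarrow s$, by the unit laws of $\e C$, and $s\tau=\tau s$. Let $\J$ be the one-object 2-category given by the ordered monoid $(\mathbb N,+,\le)$. We obtain a 2-functor on $\J$ sending $n$ to $s^n$ and $n\le n+1$ to $\tau s^n$. Let $\e L$ be its oplax colimit.

The evident functor $\rho\colon\e T\to\e C$ with $\rho(n,c)=c$ satisfies $\rho s=\rho$ and $\rho\tau=1$, so it induces $\e L\to\e C$. By Proposition~\ref{prop:groth},
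\[
\e L\bigl((0,c),(0,c')\bigr)=\colim_n\e T\bigl((0,c),(n,c')\bigr).
\]
From $n=1$ on, this sequence is constant at $\e C(c,c')$. Hence $\e L\to\e C$ is an isomorphism on the full subcategory of the objects $(0,c)$.
\end{proof}

\subsection{Verification of the axioms}

\begin{proposition}\label{prop:necessity}
Up to isomorphism, the points of $\enCat{\A}$ are the $[a]$, and the collages between them are the $[M]$. The Giraud axioms hold when $\PP$ consists of all points.
\end{proposition}

\begin{proof}
Each $[a]$ is a point by Proposition~\ref{prop:groth}. Conversely, let $\e C$ be a point. The lax colimit of the constant diagram at $\e C$ on the category $\{0\cong1\}$ has objects $\{0,1\}\times\ob(\e C)$ and the same homs as $\e C$. Every function $\ob(\e C)\to\{0,1\}$ therefore gives a functor from $\e C$ into it. Each of these factors through exactly one coprojection, so $\e C$ has exactly one object; let $a$ be its extent. The section $\e C\to\e L$ from Proposition~\ref{prop:shift} factors through $\e T$, and so through a one-object full subcategory $[a]$ of $\e T$. Thus the canonical functor $[a]\to\e C$ has a section. The resulting endofunctor of $[a]$ has vertical component $1_a$, so it is the identity, and $\e C\cong[a]$. Axiom (G1) now follows from Example~\ref{ex:basic}.

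That example also shows that each $[M]$ is a collage, with $\xi^*m=\xi\cdot m$ and $\zeta_*m=m\cdot\zeta$. Conversely, let $\e S$ be a collage from $[a]$ to $[b]$. We may suppose that its objects are $l$ and $r$, of extents $a$ and $b$. By Proposition~\ref{prop:groth}, in $U\vee\e S$ the hom from $e$ to $e$ is $U_a$, and the hom from $jr$ to $e$ is $0$. The split monomorphism $\sigma$ of Example~\ref{ex:cylinder} thus exhibits $\e S(r,l)$ as a retract of $0$, so that it is initial. It also gives a split monomorphism $\e S(l,l)\to U_a$ which is a retraction of the identity cell, so that both are invertible. Dually $\e S(r,r)\cong U_b$, and so $\e S\cong[\e S(l,r)]$.

It follows that the hom of a cospan $(x,y)$ in $\e C$ is $[\e C(x,y)]$, that 2-cells act on homs by composition, and that the embeddings are, up to isomorphism, the inclusions of full subcategories. Now (G2) is clear, (G3) follows from Proposition~\ref{prop:pushout}, and (G4) from Proposition~\ref{prop:groth}.
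\end{proof}

\section{The equipment of collages}\label{sec:base}
In this section and the next, $\K$ and $\PP$ satisfy the Giraud axioms. Here we construct a locally cocomplete equipment $\A$ and a 2-functor $\Phi\colon\K\to\enCat{\A}$.

\subsection{Composition of collages}
Call a globular morphism of cospans an \emph{$H$-equivalence} if $H$ inverts it. The counits $\eps$ and the globular embeddings are $H$-equivalences, and an $H$-equivalence whose domain is a collage is a hom.

Let $C$ be a cospan. Applying (G4) to the four hom-categories of the arrow $0\to1$, we obtain the following facts about $U\vee C$:
\begin{equation}\label{eq:cyl}
\text{$e$ and $j$ are embeddings},\quad (U\vee C)(jy,e)\text{ is initial for all }y,\quad \pi\text{ is an $H$-equivalence}.
\end{equation}
For the last, the isomorphism $\kappa\colon HC\to H(U\vee C)$ is the factorization of $\xi^*(j\eps)$, so it is a section of $H\pi$. Moreover, any 2-cell $\chi\colon x\Rightarrow l$ induces a morphism $[\chi,1]\colon U\vee C\to C$, whose composite with $\xi^*(j\eps)$ is $\chi^*\eps$. Therefore
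\begin{equation}\label{eq:action}
C(\chi,r)=H[\chi,1]\circ(H\pi)^{-1}.
\end{equation}

\begin{lemma}\label{lem:legs}
\begin{enumerate}
\item The legs of a collage $M$ are embeddings, and $M(r,l)$ is initial.
\item If the right leg of a cospan $C$ is an embedding, then so is $\eps\colon H(U\vee C)\to U\vee C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the morphisms $p(1,1)\to M(l,l)\to(U\vee M)(e,e)$ induced by $l$ and $\sigma$. The composite is invertible by \eqref{eq:cyl}, and the second is a split monomorphism. So both are invertible, and $l$ is an embedding. Dually, so is $r$. Finally, $\sigma$ makes $M(r,l)$ a retract of the initial object $(U\vee M)(jr,e)$.

(2) The morphism $\pt\eps$ is $1+\pt r\colon\pt p+\pt q\to\pt p+\pt C$, which is a coproduct injection. There are four homs to check. On $(l,l)$ and $(r,r)$, the morphism $\eps$ is invertible because the legs of its domain and of its codomain are embeddings. On $(r,l)$ it is a morphism between initial objects. On $(l,r)$ it is $H\eps$.
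\end{proof}

By part (1) and (G3), the pushouts $C\vee N$ and $N\vee C$ exist whenever $N$ is a collage.

\begin{lemma}\label{lem:wedge}
For a collage $N$, the operations $(-)\vee N$ and $N\vee(-)$ preserve $H$-equivalences.
\end{lemma}

\begin{proof}
By duality and the naturality of $\eps$, it suffices to show that $\eps\vee1\colon HC\vee N\to C\vee N$ is an $H$-equivalence for each cospan $C$. Put $C'=U\vee C\vee U$, and let $\pi'\colon C'\to C$ collapse both copies of $U$. By \eqref{eq:cyl} and its dual, $\pi'$ is an $H$-equivalence. Consider the square
\[
\begin{tikzcd}
HC'\vee N\ar[r,"\eps\vee1"]\ar[d,"\cong"']&C'\vee N\ar[d,"\pi'\vee1"]\\
HC\vee N\ar[r,"\eps\vee1"']&C\vee N.
\end{tikzcd}
\]
The right leg of $C\vee U$ is an embedding, so $\eps\colon HC'\to C'$ is an embedding by Lemma~\ref{lem:legs}(2). The top row is a pushout of it, hence an embedding, hence an $H$-equivalence.

It remains to show the same for the right column, which is the composite
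\[
U\vee(C\vee U\vee N)\xrightarrow{\ \pi\ }C\vee(U\vee N)\xrightarrow{\ 1\vee\pi\ }C\vee N.
\]
The first factor is an $H$-equivalence by \eqref{eq:cyl}. The section $\sigma\colon N\to U\vee N$ of $\pi$ is an $H$-equivalence from a collage. So it is a hom, and is an embedding by Lemma~\ref{lem:legs}. Its pushout $1\vee\sigma$ is then an embedding and a section of $1\vee\pi$. Hence $1\vee\pi$ is an $H$-equivalence.
\end{proof}

\begin{proposition}\label{prop:equipment}
There is a pseudo double category $\A$ with restrictions whose vertical category is $\PP$, whose horizontal morphisms are the collages, and whose cells are the morphisms of cospans. Its units are the $U_p$, and its composition is $M\odot N=H(M\vee N)$.
\end{proposition}

\begin{proof}
Both $U$ and $\odot$ are functorial. Let $w$ be a bracketed composite of collages $M_1,\dots,M_n$ and some units. Define a natural globular morphism $c_w\colon w\to M_1\vee\dots\vee M_n$ recursively: $c_{M_i}$ is the identity, $c_{U_p}$ is $\pi\colon U_p\to p$, and $c_{w\odot w'}=(c_w\vee c_{w'})\circ\eps$. If $w$ contains no units and is bracketed entirely to the left or entirely to the right, then $c_w$ is a hom, by Lemma~\ref{lem:wedge} and induction.

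Define the associativity constraint to be the unique isomorphism commuting with the two homs $c_w$ into $M_1\vee M_2\vee M_3$. Define the unit constraints to be $c_{U\odot M}$ and $c_{M\odot U}$; these are invertible by \eqref{eq:cyl} and its dual. All the constraints are natural with respect to arbitrary cells. They commute with the $c_w$, and so do their whiskerings. Thus the two sides of the pentagon or triangle axiom become equal after composition with the $c_w$ of their common codomain. As this is a hom, they are equal.

Finally, the universal property of $\eps\colon N(lu,rv)\to N$ says that it is a cartesian cell over $(u,v)$.
\end{proof}

\subsection{Colimits of collages}

\begin{proposition}\label{prop:cocomplete}
The equipment $\A$ is locally cocomplete.
\end{proposition}

\begin{proof}
Let $M\colon\D\to\A(p,q)$ be a small diagram. We first construct an object $C$, a morphism $e\colon p\to C$, and a functor $y\colon\D\to\K(q,C)$, such that $M_d\cong C(e,y_d)$ naturally in $d$.

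Regard $M$ as a diagram in $\K$, and let $(k_d\colon M_d\to L)$ be its lax colimit. The 2-cells $k_ul$ and $k_ur$ make $d\mapsto k_dl$ and $d\mapsto k_dr$ into functors. By (G4),
\[
L(k_dl,k_{d'}r)\cong\sum_{u\colon d\to d'}M_{d'},
\]
where the $u$-th injection is the factorization of $(k_ul)^*k_{d'}$. Since $(k_tl)^*(k_ul)^*=(k_{ut}l)^*$, a morphism $t\colon d_0\to d$ acts by sending the $u$-th summand identically to the $ut$-th. The colimit of these homs over $d\in\D^\op$ is therefore the summand $M_{d'}$ indexed by $1_{d'}$.

Let $C=L^\triangleleft$ be obtained by adjoining a cone $\xi_d\colon e\Rightarrow jk_dl$, and put $y_d=jk_dr$. By (G4) and the calculation just made,
\[
m_d=\xi_d^*(jk_d)\colon M_d\to C
\]
is a hom for $(e,y_d)$. For $u\colon d\to d'$, the 2-cell $k_u\colon k_d\Rightarrow k_{d'}M_u$ shows that $(k_ur)_*k_d=(k_ul)^*(k_{d'}M_u)$. Applying $j$ and then $\xi_d^*$ gives $(y_u)_*m_d=m_{d'}M_u$, which is the required naturality.

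Now let $C^\triangleright$ be obtained by adjoining a cocone under $y$, with vertex $e'$; we keep the name $e$ for the image of $e$. By (G4), the morphisms $\kappa_d\colon C(e,y_d)\to C^\triangleright(e,e')$ form a colimit cocone. So $M$ has a colimit.

Let $N$ be a collage with codomain $p$, and form $N\vee C$ and $N\vee C^\triangleright$ by gluing at $e$. Comparing universal properties, we have $N\vee C^\triangleright\cong(N\vee C)^\triangleright$. By the dual of \eqref{eq:action}, each $\kappa_d$ is composed of images under $H$ of globular morphisms of cospans, and of the inverse of one such image. Applying $N\vee(-)$ to these globular morphisms gives the corresponding ones for $N\vee C$. So the natural isomorphism $N\odot H(-)\cong H(N\vee-)$ of Lemma~\ref{lem:wedge} carries the cocone $N\odot\kappa_d$ to the canonical cocone
\[
(N\vee C)(l,y_d)\longrightarrow(N\vee C)^\triangleright(l,e').
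\]
This is a colimit by (G4). Hence $N\odot(-)$ preserves colimits, and dually so does $(-)\odot N$.
\end{proof}

\subsection{The comparison 2-functor}
Let $m\colon M\to C$ and $n\colon N\to C$ be morphisms from collages, sending the legs to $(x,y)$ and $(y,z)$ respectively. Define
\[
m\cdot n=[m,n]\circ\eps\colon M\odot N\to M\vee N\to C.
\]
A 2-cell $\chi\colon x'\Rightarrow x$ is the same thing as a morphism $U\to C$ sending the legs to $(x',x)$. The inverse of the unit constraint $U\odot M\to M$ is the factorization of $\sigma$, and $[\chi,m]\sigma=\chi^*m$. So, suppressing unit constraints, we have
\begin{equation}\label{eq:dot}
\chi\cdot m=\chi^*m,\qquad\text{and dually}\qquad m\cdot\zeta=\zeta_*m.
\end{equation}
In particular, identity 2-cells are units for this operation, and on 2-cells it is vertical composition. It is associative, since each bracketing $w$ of $m_1\cdot m_2\cdot m_3$ gives $[m_1,m_2,m_3]\circ c_w$.

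We thus obtain an $\A$-category $\Phi C$ with objects $\ob(C)$, extents $|c|$, and homs $C(c,c')$, whose composition is the factorization of $\eps\cdot\eps$. Its generalized objects are the elements of $\pt C$. By \eqref{eq:restriction}, its homs between generalized objects are the $C(x,y)$, with composition given by the same formula.

A morphism $f\colon C\to D$ satisfies $f(m\cdot n)=fm\cdot fn$, so it gives an $\A$-functor $\Phi f$ sending $c$ to $fc$. For a 2-cell $\alpha\colon f\Rightarrow g$, let $\Phi\alpha$ have components $\alpha c$. Whiskering $\alpha$ with $\eps\colon C(c,c')\to C$ shows that $(\alpha c')_*(f\eps)=(\alpha c)^*(g\eps)$, and by \eqref{eq:dot} this is the naturality of $\Phi\alpha$. The component of $\Phi\alpha$ at any generalized object $x$ is $\alpha x$, so $\Phi$ preserves vertical composition and whiskering. We have defined a 2-functor
\[
\Phi\colon\K\to\enCat{\A}.
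\]
It reflects isomorphisms, by (G2).

\section{Realization of enriched categories}\label{sec:realization}
The aim of this section is to prove that $\Phi$ is a 2-equivalence.

\subsection{Realizable categories}

\begin{definition}
A \emph{reflection} of an $\A$-category $\e T$ is a functor $\eta\colon\e T\to\Phi T$ which induces an isomorphism of categories $\K(T,D)\to\enCat{\A}(\e T,\Phi D)$ for every $D\in\K$. If $\eta$ is moreover invertible, we say that $T$ \emph{realizes} $\e T$, and that $\e T$ is \emph{realizable}.
\end{definition}

Any diagram of realizable $\A$-categories lifts, up to isomorphism, to a diagram of their realizations. If both diagrams have colimits for some weight, then the colimit in $\K$ is a reflection of the colimit in $\enCat{\A}$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item The object $p\in\PP$ realizes $[p]$, and a collage $M$ realizes $[M]$.
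\item $\Phi$ preserves lax and oplax colimits, and realizable $\A$-categories are closed under them.
\item A full retract of a realizable $\A$-category is realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:cyl}, $\pi\colon U_p\to p$ is a hom, so $\Phi p\cong[p]$. By Lemma~\ref{lem:legs}(1), $\Phi M\cong[M]$. The universal properties follow on comparing Example~\ref{ex:basic} with the definitions of $U_p$, of homs, and of collages, using \eqref{eq:dot}.

(2) Let $L$ be the lax colimit of $F$, and $\e L$ that of $\Phi F$. The comparison $\e L\to\Phi L$ is bijective on generalized objects because $\PP$ consists of points. By \eqref{eq:dot} and the proof of Proposition~\ref{prop:groth}, its effect on homs is induced by the $\kappa_u$. So it is invertible by (G4). The oplax case is dual, and closure follows from the remark before the lemma.

(3) Let $L$ realize $\Phi L$, and let $\e C$ be a full retract of $\Phi L$. By (G3) there is an embedding $i\colon B\to L$ such that $\Phi B\cong\e C$ and $\Phi i$ has a retraction. This retraction is $\Phi t$ for some $t\colon L\to B$. Then $\Phi(ti)=1$, so $ti$ is invertible and $B$ is a retract of $L$. The functor $\K(B,D)\to\enCat{\A}(\Phi B,\Phi D)$ is therefore a retract of an isomorphism.
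\end{proof}

Axiom (G3) controls only some of the homs of a pushout. The next lemma will control the rest. Call a full subcategory $\e S$ of $\e T$ a \emph{sieve} if $\e T(t,s)$ is initial whenever $s\in\e S$ and $t\notin\e S$, and a \emph{cosieve} if the same holds for $\e T(s,t)$.

\begin{lemma}\label{lem:sieve}
Let $\eta\colon\e T\to\Phi T$ be a reflection, and $\e S$ a realizable sieve in $\e T$. Then $\eta$ is invertible on $\e T(t,s)$ for all $t\in\e T$ and $s\in\e S$. Dually, if $\e S$ is a realizable cosieve, then $\eta$ is invertible on all $\e T(s,t)$ with $s\in\e S$.
\end{lemma}

\begin{proof}
Let $S$ realize $\e S$, and let $i\colon S\to T$ correspond to the restriction of $\eta$. Let $L$ be the lax colimit of the arrow $i$, and $\pi\colon L\to T$ the morphism induced by $i$ and $1_T$. By Lemma~\ref{lem:closure}(2), $\Phi L$ consists of full subcategories $\e S$ and $\Phi T$. Its hom from $s\in\e S$ to $x\in\Phi T$ is $T(\eta s,x)$, and its hom from $x$ to $s$ is $0$.

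Define $\varphi\colon\e T\to\Phi L$ by sending $s\in\e S$ to $s$ in the first subcategory, and $t\notin\e S$ to $\eta t$ in the second. On homs within $\e S$ it is the identity. On homs from $t\notin\e S$ to $s\in\e S$ it is the isomorphism of initial objects. On all other homs it is $\eta$. This preserves composition: a composite which enters $\e S$ from outside has initial domain, and in the other cases either everything lies in $\e S$ or we use the functoriality of $\eta$. Also $\Phi\pi\circ\varphi=\eta$.

Since $\eta$ is a reflection, $\varphi=\Phi\psi\circ\eta$ for some $\psi\colon T\to L$ with $\pi\psi=1$. For $t\in\e T$ and $s\in\e S$, the composite
\[
\e T(t,s)\xrightarrow{\ \eta\ }T(\eta t,\eta s)\xrightarrow{\ \psi\ }L(\varphi t,\varphi s)
\]
is invertible by construction, and its second factor is a split monomorphism. So both factors are invertible.
\end{proof}

\subsection{Realization of triangular categories}

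\begin{proposition}\label{prop:triangular}
Every triangular $\A$-category $\e T$ is realizable.
\end{proposition}

\begin{proof}
We use induction on the order type of $\e T$. Order type $1$ is Lemma~\ref{lem:closure}(1).

\smallskip\noindent\textbf{Case 1: the order type is $\alpha+2$.}
Let $y<z$ be the last two objects, let $M=\e T(y,z)$, and let $\e S$ be the full subcategory omitting $z$. By induction, some $S$ realizes $\e S$.

We first attach $M$ freely. Let $\e F$ be the pushout of the left leg of $[M]$ along $y\colon[\,|y|\,]\to\e S$. By the formulas in Proposition~\ref{prop:pushout}, $\e F$ is triangular, has the same objects as $\e T$, contains $\e S$ as a full subcategory, and has
\[
\e F(x,z)=\e S(x,y)\odot M\qquad(x\in\e S).
\]
The corresponding pushout $F=S\vee M$ in $\K$ gives a reflection $\e F\to\Phi F$, which is bijective on generalized objects by (G3). It is invertible on homs into the sieve $\e S$, and on the hom of the cosieve $\{z\}$, by Lemma~\ref{lem:sieve}. On $\e F(x,z)$ it is the image under $H$ of
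\[
\eps\vee1\colon S(x,y)\vee M\to S\vee M,
\]
which is invertible by Lemma~\ref{lem:wedge}. So $F$ realizes $\e F$.

Next we correct the homs into $z$. Composition in $\e T$ gives a functor $g\colon\e F\to\e T$ which is the identity on objects. Let $\e F'$ and $\e T'$ be the full subcategories omitting $y$. We claim that
\[
\begin{tikzcd}
\e F'\ar[r,hook]\ar[d,"g'"']&\e F\ar[d,"g"]\\
\e T'\ar[r,hook]&\e T
\end{tikzcd}
\]
is a pushout. Suppose given $h\colon\e F\to\e D$ and $k\colon\e T'\to\e D$ which agree on $\e F'$. Since $g$ is invertible on all homs involving $y$, there is only one candidate for a factorization, given by $h$ on those homs and by $k$ on the others. As $\e T$ is triangular, we need only check that it preserves composition for triples $x_0<x_1<x_2$. For triples in $\e S$ this holds because $h$ is a functor, and for triples in $\e T'$ because $k$ is. The remaining triples have the form $x<y<z$, and for these it is the agreement of $h$ and $kg'$ on $\e F(x,z)$. Similarly, naturality of a transformation can be checked separately on the two kinds of hom. This proves the claim.

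Both $\e F'$ and $\e T'$ have order type $\alpha+1$, so they have realizations $F'$ and $T'$. The induced morphism $F'\to F$ is an embedding. Let $T$ be its pushout along $F'\to T'$. We obtain a reflection $\eta\colon\e T\to\Phi T$. By (G3), it is bijective on generalized objects and invertible on the homs of $\e T'$. By Lemma~\ref{lem:sieve}, it is invertible on homs into the sieve $\e S$, and on homs out of the cosieve $\{y,z\}\cong[M]$. Every hom of $\e T$ is of one of these three kinds. So $\eta$ is invertible.

\smallskip\noindent\textbf{Case 2: the order type is a limit ordinal $\lambda$, possibly $0$.}
Write the objects as $x_\alpha$ for $\alpha<\lambda$, and let $\e T_\alpha$ be the full subcategory of objects $\le x_\alpha$. The lax colimit $\e L$ of the chain of the $\e T_\alpha$ is realizable, by induction and Lemma~\ref{lem:closure}(2). The hom $\e L(k_\alpha x_\alpha,k_\beta x_\beta)$ is $\e T(x_\alpha,x_\beta)$ if $\alpha\le\beta$, and is $0$ otherwise. So the functor $\e L\to\e T$ induced by the inclusions is an isomorphism on the full subcategory of the $k_\alpha x_\alpha$. Now apply Lemma~\ref{lem:closure}(3).

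\smallskip\noindent\textbf{Case 3: the order type is $\lambda+1$, with $\lambda$ a non-zero limit ordinal.}
Let the objects be the $x_\alpha$ for $\alpha<\lambda$, followed by $z$. Take copies $z_\alpha$ of $z$ for $\alpha<\lambda$, and order them as
\[
x_0<z_0<x_1<z_1<\cdots.
\]
This has order type $2\cdot\lambda=\lambda$. Put $\rho x_\alpha=x_\alpha$ and $\rho z_\alpha=z$. Let $\e E$ have these objects, with $\e E(s,t)=\e T(\rho s,\rho t)$ if $s\le t$, and $\e E(s,t)=0$ otherwise. With the composition of $\e T$ it is triangular, hence realizable by induction, and $\rho$ is a functor $\e E\to\e T$.

The identity of $z$ gives 2-cells $z_\alpha\Rightarrow z_\beta$ for $\alpha\le\beta$, which form a chain. Let $\e E^\triangleright$ be obtained by adjoining a cocone under this chain, with vertex $e$. It is realizable by Lemma~\ref{lem:closure}(2), and $\rho$ extends to it with $\rho e=z$. Its homs between the $x_\alpha$ are those of $\e T$, and
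\[
\e E^\triangleright(x_\alpha,e)=\colim_{\beta<\lambda}\e E(x_\alpha,z_\beta)=\e T(x_\alpha,z),\qquad \e E^\triangleright(e,x_\alpha)=0,\qquad \e E^\triangleright(e,e)=U_{|z|}.
\]
So $\e T$ is a full retract of $\e E^\triangleright$, and Lemma~\ref{lem:closure}(3) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessity} gives (1)$\Rightarrow$(2) and the description of the points, and (2)$\Rightarrow$(3) is trivial. Assume (3), and construct $\A$ and $\Phi$ as in Section~\ref{sec:base}. By Propositions~\ref{prop:shift} and~\ref{prop:triangular} and Lemma~\ref{lem:closure}, every $\A$-category is realizable. In particular, $\Phi$ is surjective on objects up to isomorphism.

Given $C\in\K$, let $T$ realize $\Phi C$. The inverse of $\eta\colon\Phi C\to\Phi T$ is $\Phi f$ for some $f\colon T\to C$, and $f$ is invertible because $\Phi$ reflects isomorphisms. Hence $\K(C,D)\to\enCat{\A}(\Phi C,\Phi D)$ is an isomorphism for every $D$. So $\Phi$ is a 2-equivalence.
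\end{proof}

\begin{remark}\label{rmk:idempotents}
The first sentence of (G3) was used only in Lemma~\ref{lem:closure}(3), and it can be omitted if idempotents split in $\K_0$. Indeed, the idempotent on $\Phi L$ defining $\e C$ lifts to $L$, and its splitting realizes $\e C$.
\end{remark}

\section{Monoidal categories, bicategories, and virtual double categories}\label{sec:cases}

\subsection{Monoidal categories and bicategories}

\begin{corollary}\label{cor:bicat}
Let $\K$ be a $2$-category, and consider the Giraud axioms with $\PP$ consisting of all points.
\begin{enumerate}
\item $\K$ is $2$-equivalent to $\enCat{\mathscr B}$ for a locally cocomplete bicategory $\mathscr B$ if and only if the axioms hold and $\PP$ is equivalent to a discrete category.
\item $\K$ is $2$-equivalent to $\enCat{\V}$ for a cocomplete monoidal category $\V$ whose tensor product preserves colimits in each variable if and only if the axioms hold and $\PP$ is equivalent to the terminal category.
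\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}, replacing $\PP$ by a skeleton for the ``if'' directions.
\end{proof}

In the locally presentable case, homs and full subobjects exist automatically.

\begin{corollary}\label{cor:lp}
A $2$-category $\K$ is $2$-equivalent to $\enCat{\V}$, for a locally presentable monoidal category $\V$ which is closed on both sides, if and only if $\K$ is cocomplete, $\K_0$ is locally presentable, and $\K$ has a point $I$ such that, for $\PP=\{I\}$:
\begin{enumerate}
\item[(a)] $\K_0(I,I)$ is a singleton, and $\K_0(I,-)$ preserves colimits;
\item[(b)] the functors $\K_0(I,-)$ and $\K_0(M,-)$, for collages $M$, jointly reflect isomorphisms;
\item[(c)] pushouts of embeddings are embeddings;
\item[(d)] lax and oplax colimits are effective.
\end{enumerate}
Here \emph{(a)} already ensures that homs exist, so that \emph{(c)} and \emph{(d)} make sense.
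\end{corollary}

\begin{proof}
The underlying category of $\enCat{\V}$ is locally presentable when $\V$ is \cite{KellyLack}. Its colimits are two-dimensional because powers by the arrow category exist, and copowers are lax colimits. The functor $\ob$ has a right adjoint, given by taking all homs to be terminal. The remaining conditions follow from Proposition~\ref{prop:necessity}.

Conversely, let $\V$ be the full subcategory of the locally presentable category $(I+I)/\K_0$ consisting of the collages. It is closed under colimits, by (a) and because the two-sided discrete fibrations over a fixed $\mathcal X\times\mathcal Y$ are closed under limits.

The three clauses defining a two-sided discrete fibration say that three functions are bijective. The third of these is composition, from the set of composable pairs lying over some $(1,\zeta)$ and $(\xi,1)$ to the set of all morphisms. In the case of $\K(M,C)$, the domain and codomain of each function are represented, as functors of $C$, by finite weighted colimits formed from $M$ and $I$. Together with the condition on $\pt M$, this shows that $\V$ is where finitely many natural transformations between accessible functors are invertible. Such a subcategory is accessible \cite[Theorem~5.1.6]{MP}.

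Thus $\V$ is locally presentable, and its cocontinuous inclusion has a right adjoint, which provides the homs. If $f$ is an embedding with $\pt f$ invertible, then each $\K_0(M,f)$ is bijective, so (b) gives (G2). Theorem~\ref{thm:main} and Remark~\ref{rmk:idempotents} now give $\K\simeq\enCat{\V}$, and $\V$ is closed by the adjoint functor theorem.
\end{proof}

\begin{remark}
None of (G2), (G3), and (G4) can be omitted from Theorem~\ref{thm:main}(3).

For (G2), take $\mathbf{Cat}\times\mathbf{Cat}$ with $\PP=\{(1,\varnothing)\}$. A collage has empty second component, since the fibres of a two-sided discrete fibration are discrete. So points and homs see only the first component. The other axioms hold, but isomorphisms are not detected.

For (G3), take the $\mathbb N$-graded categories all of whose morphisms have degree $0$ or $1$, with the unit category as point. Among all $\mathbb N$-graded categories these are closed under lax and oplax colimits, and the proof of Proposition~\ref{prop:necessity} gives (G1), (G2), and (G4). But if $M$ has an element of degree $1$, then the span defining $[M]\vee[M]$ has no cocone.

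For (G4), take the 2-category of groupoids, with the terminal groupoid as point. Every groupoid with two objects is a collage, and $C(x,y)$ is the two-object groupoid obtained by restricting $C$ along $(x,y)$. The embeddings are the full inclusions, and (G1)--(G3) hold. But for a non-trivial group $G$, the hom between the two objects of $G+G$ is $G+G$ itself, which is not the initial collage. So this coproduct is not effective.
\end{remark}

\subsection{Virtual double categories}
We end by returning to the setting of \cite{FL25}. The next construction is a form of Day convolution \cite{Day} on the double category of paths \cite{DPP}; see \cite{Arkor} for related embeddings.

\begin{proposition}\label{prop:embedding}
For every virtual double category $\B$, there are a locally cocomplete equipment $\A$ and a virtual double functor $Y\colon\B\to\A$ which is the identity on vertical categories and bijective on the multicells with each given boundary.
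\end{proposition}

\begin{proof}
Let $\Pi$ be the following category. Its objects are the finite, possibly empty, paths $\gamma$ of horizontal morphisms in $\B$. For $n\ge1$, a morphism $\gamma\to(\Delta_1,\dots,\Delta_n)$ is a decomposition of $\gamma$ into $n$ consecutive blocks, together with a row of adjacent multicells from these blocks to the $\Delta_i$. A morphism into an empty path has empty domain, and is a vertical morphism. Taking ends gives functors $s,t\colon\Pi\to\B_\vc$. A morphism $\varphi$ into a concatenation $\gamma'\gamma''$ splits uniquely into morphisms $\varphi'$ into $\gamma'$ and $\varphi''$ into $\gamma''$ with $t\varphi'=s\varphi''$.

Let a horizontal morphism $a\pto b$ be a presheaf $X$ of large sets on $\Pi$, with a natural map
\[
X\to\B_\vc(s-,a)\times\B_\vc(t-,b),\qquad x\mapsto(x_-,x_+).
\]
A cell over $(u,v)$ is a map $\alpha$ of presheaves with $(\alpha x)_-=ux_-$ and $(\alpha x)_+=vx_+$. Put
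\[
(X\odot X')(\gamma)=\sum_{\gamma=\gamma'\gamma''}\bigl\{(x,x')\in X(\gamma')\times X'(\gamma'') : x_+=x'_-\bigr\},
\]
with morphisms of $\Pi$ acting through their splittings. Let $Y\gamma\colon s\gamma\pto t\gamma$ be the representable presheaf, with structure map $\varphi\mapsto(s\varphi,t\varphi)$. The representables at empty paths are units for $\odot$. Any bracketed composite of $n$ factors is canonically the sum, over decompositions into $n$ blocks, of the sets of matching $n$-tuples; this gives coherent constraints. Restrictions are given by pullback. Colimits are pointwise, and $\odot$ preserves them because it is built from sums and pullbacks of sets.

Let $\A$ be obtained by closing the representables under composition, restriction, and small colimits, and choosing a large set of representatives. Unique splitting gives
\[
Y\Gamma_1\odot\dots\odot Y\Gamma_n\cong Y(\Gamma_1,\dots,\Gamma_n)\qquad(n\ge0).
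\]
By the Yoneda lemma, the cells from this to $Y\Delta$ over $(u,v)$ are the multicells of $\B$ with the corresponding boundary. This bijection respects composition, which on both sides is composition in $\Pi$.
\end{proof}

Let $\K$ satisfy the Giraud axioms, and let $\mathcal M$ be a class of collages. Write $\K_{\mathcal M}$ for the full sub-2-category of those $C$ for which $\ob(C)$ can be chosen so that each $C(c,c')$ is globularly isomorphic to a member of $\mathcal M$.

\begin{theorem}\label{thm:virtual}
A $2$-category is $2$-equivalent to $\enCat{\B}$ for some virtual double category $\B$ if and only if it is $2$-equivalent to $\K_{\mathcal M}$ for some $\K$ satisfying the Giraud axioms and some class $\mathcal M$ of collages.
\end{theorem}

\begin{proof}
Suppose that $Y\colon\B\to\A$ has the properties in Proposition~\ref{prop:embedding}. Functors and natural transformations between given enriched categories are made of vertical morphisms and multicells. So $\enCat{\B}\to\enCat{\A}$ is an isomorphism on hom-categories. Its replete image is $(\enCat{\A})_{\mathcal M}$, where $\mathcal M$ consists of the $[Y\Gamma]$.

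Together with Propositions~\ref{prop:embedding} and~\ref{prop:necessity}, this proves the ``only if'' direction. For the converse, take $\A$ to be the equipment of collages in $\K$, and $\B$ its full virtual double subcategory on the horizontal morphisms in $\mathcal M$. Then the 2-equivalence $\Phi$ identifies $\K_{\mathcal M}$ with the replete image of $\enCat{\B}$.
\end{proof}

\end{document}
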